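\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact thermal transitions of three-component lattice fermions at large coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the free energy of the SU(3) Hubbard model with one particle per site on the hypercubic lattice, in the limit of strong repulsion and large coordination number $z$. The derivation is rigorous and assumes no ordering pattern. Two-sublattice order appears continuously at $T_{c2}=2zt^2/(3U)$. It gives way to three-sublattice order in a first-order transition at $T_{c1}=2t^2/(3U\ln2)$, with latent heat $t^2/(3U)$ per site. The equilibrium state above $T_{c1}$, as long as $T\ll T_{c2}$, is the color density wave and not the color-selective antiferromagnet. Thus two-sublattice order requires temperatures similar to those in two-component mixtures, whereas three-sublattice order requires further cooling by a factor $z\ln2$.
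\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms with several internal states can form Mott insulators whose magnetism has a larger symmetry than that of electrons \cite{Taie}. Three components already produce a new difficulty. Superexchange only asks neighboring atoms to have orthogonal colors, and on a bipartite lattice this leaves a macroscopic degeneracy \cite{Pap}. Quantum and thermal fluctuations then compete to select the order.

T\'oth \emph{et al.}\ \cite{Toth} used flavor-wave theory and exact diagonalization to argue that quantum fluctuations favor three sublattices and thermal fluctuations favor two. For the cubic lattice they left open whether there are two transitions or a single direct one. Sotnikov and Hofstetter \cite{SH} found two transitions numerically in dynamical mean-field theory (DMFT). They obtained a three-sublattice color density wave (CDW1) and two competing two-sublattice states, a color density wave (CDW2) and a color-selective antiferromagnet (CSAF). Sotnikov \cite{Sot} extended the DMFT phase diagram and observed a jump at the lower transition. He noted that locating this transition requires a comparison of thermodynamic potentials, which was left open.

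Other studies treat high-temperature correlations \cite{Fuk,Romen}, population imbalance \cite{Motegi}, and ground states on the square lattice \cite{Bauer,Feng,Kle}. Rigorous product-state approximations \cite{BH,Berg} and the solution on complete bipartite graphs \cite{BRR} control only the part of the free energy proportional to $z$, which does not lift the degeneracy. To our knowledge, no controlled calculation of the lower transition exists.

Here we obtain the free energy to the next order in $1/z$, with matching upper and lower bounds. This establishes the two-transition scenario at strong coupling and large $z$, and gives the lower critical temperature in closed form.

\section{Model}

We consider $N$ fermions on the $N=L^d$ sites of a periodic hypercubic lattice, with $z=2d$ and $L$ a multiple of 6:
\begin{equation}
{\cal H}=-t\sum_{\av{ij}}\sum_{\alpha=1}^3(c^\dag_{i\alpha}c_{j\alpha}+{\rm H.c.})+U\sum_i\sum_{\alpha<\beta}n_{i\alpha}n_{i\beta}.
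\label{hub}
\end{equation}
At large $U$ this reduces, after adding the constant $zJN/2$, to
\begin{equation}
H=J\sum_{\av{ij}}P_{ij},\qquad J=\frac{2t^2}{U},\qquad P_{ij}=\frac13+\frac12\sum_{a=1}^8\lambda_i^a\lambda_j^a .
\label{heis}
\end{equation}
Here $P_{ij}$ exchanges two colors and $\lambda^a$ are the Gell-Mann matrices. We set $J=k_B=1$ and write $e$, $s$, and $f$ for the energy, entropy, and free energy per site.

We work with Eq.~(\ref{heis}). Appendix~\ref{AF} transfers the results to Eq.~(\ref{hub}) when $U/(z^3t)\to\infty$. All estimates are uniform in $L$, so the thermodynamic limit may be taken before $z\to\infty$.

The two relevant patterns are products of single-site density matrices:
\begin{align*}
\text{CDW1:}&\quad\text{site ${\bf x}$ has color }\textstyle\sum_\mu\pm x_\mu \bmod 3,\text{ so that }{\bf Q}=(\pm2\pi/3,\dots,\pm2\pi/3);\\
\text{CDW2:}&\quad|\psi\rangle\langle\psi|\text{ on one sublattice and }\tfrac12(1-|\psi\rangle\langle\psi|)\text{ on the other.}
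\end{align*}
Both have $e=0$. Their entropies are $0$ and $\frac12\ln2$.

\section{Method}

We use the variational principle $f=\min(e-Ts)$, where the minimum is over all states. The upper bound comes from adding pair fluctuations to a product state (Appendix~\ref{AA}).

\begin{proposition}\label{trial}
There are states with $(e,s)=(-\frac12+O(1/z),\,0)$ and with $(e,s)=(-\frac13+O(1/z),\,\frac12\ln2)$.
\end{proposition}

The lower bound must hold for an arbitrary state. It rests on two lemmas, proved in Appendix~\ref{AB}. The first is a weighted form of Anderson's cluster bound \cite{And}.

\begin{lemma}\label{star}
Let $\Xi>0$, and let $\Pi_j\le\Xi$ be projectors on $\mathbb{C}^3$. For any set of sites $j\ne i$, we have $\sum_j\Pi_jP_{ij}\Pi_j\ge-2\Xi$, where $\Pi_j$ acts on site $j$ and $\Xi$ on site $i$. In particular, $\sum_jP_{ij}\ge-2$.
\end{lemma}

Following Brand\~ao and Harrow \cite{BH}, we next measure a sparse random set $R$ of sites. This fixes local color axes on the remaining set $V$. Let $\av{\cdot}$ be the state on $V$ conditioned on the outcomes, with entropy $S(V)$ and marginals $\rho_i$, $\rho_{ij}$. Sums over sites now run over $V$, and $j\sim i$ denotes neighbors. Put
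\[
\Delta_{ij}=\|\rho_{ij}-\rho_i\otimes\rho_j\|_1,\qquad M_i=\frac1z\sum_{j\sim i}\rho_j,\qquad Y_i^a=\sum_{j\sim i}(\lambda^a_j-\av{\lambda^a_j}).
\]
Then $X_i=\sum_{j\sim i}P_{ij}=zM_i+Y_i$, with $M_i$ acting on site $i$ and $Y_i=\frac12\sum_a\lambda_i^aY_i^a$.

Fix a small $\epsilon>0$, which is sent to zero last. The letter $C$ denotes absolute constants, while $O(\cdot)$ and $o(\cdot)$ refer to $z\to\infty$ at fixed $\epsilon$. With $\E$ the mean over $R$ and the outcomes, define
\[
\overline{a_i}=\frac1N\E\sum_ia_i,\qquad\overline{a_{ij}}=\frac1{zN}\E\sum_i\sum_{j\sim i}a_{ij}.
\]
For extensive quantities, $A\gtrsim B$ means $\E(A-B)/N\ge-C\epsilon-o(1)$.

\begin{lemma}\label{meas}
For every state one can choose $R$, containing each site independently with probability at most $\epsilon$, and a single-site measurement such that
\begin{equation}
Ne\gtrsim\sum_{\av{ij}}\av{P_{ij}},\qquad Ns\lesssim S(V),\qquad
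\E\sum_{i\ne j}\Delta_{ij}^2\le\frac{CN}{\epsilon},\qquad\overline{\av{(Y_i^a)^4}}=O(z^2).
\label{pin}
\end{equation}
\end{lemma}

It follows that $\overline{\Delta_{ij}}=O(z^{-1/2})$ and
\begin{equation}
\overline{\tr\rho_i\rho_j}=\overline{\tr\rho_iM_i}\le2e/z+O(z^{-1/2}).
\label{overlap}
\end{equation}

For the rest of this section let $e\le1$. We single out the colors that cost an energy of order $z$. Put $\eta=z^{-1/8}$. Call a site \emph{bad} if $\tr\rho_iM_i>\eta^2$ or if more than $2\epsilon z$ of its neighbors lie in $R$. Bad sites have mean density $o(1)$.

At any other site, let $B_i$ project onto the eigenvalues $\le\eta$ of $\rho_i$, and set $M_i'=B_iM_iB_i$. Then $\tr(1-B_i)M_i\le\eta$. The matrix $M_i'$ has rank at most two and trace at least $1-2\epsilon-\eta$. By the pigeonhole principle there is $\delta=\epsilon^k$, with $26\le k\le26+1/\epsilon$, such that the sites where the second eigenvalue of $M_i'$ lies in $(\epsilon\delta,\delta]$ have mean density at most $\epsilon$.

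Let $Q_i$ project onto the eigenvalues $>\delta$ of $M_i'$, with $Q_i=0$ at bad sites, and put $\Pi_i=1-Q_i$. A site is \emph{locked}, $i\in{\cal L}$, if $Q_i$ has rank two. It is \emph{free}, $i\in{\cal F}$, if $Q_i$ has rank one. By construction $\av{Q_i}\le2\eta$, so locked sites are nearly pure, and
\begin{equation}
\tr M_i\Pi_i\le\eta\ \ (i\in{\cal L}),\qquad\tr M_i\Pi_i\le\delta+\eta\ \ (i\in{\cal F}),\qquad\overline{\tr M_i\Pi_i}\le2\epsilon\delta+o(1).
\label{soft}
\end{equation}

Let $G_i$ be the inverse of $M_i'$ on the range of $Q_i$. Then $\|G_i\|\le1/\delta$, and $\|G_i\|\le1+C\epsilon$ at free sites. Let $K_{ij}$ be the restriction of $M_i'\otimes1+1\otimes M_j'$ to the range of $Q_i\otimes Q_j$. Inverses are extended by zero. Appendix~\ref{AC} shows that the second-order energy of pair fluctuations is a true lower bound.

\begin{proposition}\label{zero}
Put $h_{ij}=\av{\Pi_i\Pi_jP_{ij}\Pi_i\Pi_j}$ and $g_{ij}=\tr[(\rho_j\otimes\rho_i)K_{ij}^{-1}]$. Then
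\[
Ne\gtrsim\sum_{\av{ij}}\left(h_{ij}-g_{ij}/z\right).
\]
\end{proposition}

The terms $h_{ij}$ cannot be dropped, because free sites can form dimers or other entangled clusters. To describe these, turn each free site into a qubit by the map $\rho\mapsto\Pi_i\rho\Pi_i+\frac12\tr(Q_i\rho)\Pi_i$. For these qubits we use the following notation:
\begin{itemize}
\item $m_i$ is the length of the Bloch vector, and $u_i=\sqrt{1-m_i^2}$;
\item ${\cal C}_{ij}$ is the concurrence \cite{Woo}, and $\tau_i=\sum_j{\cal C}_{ij}^2$, summed over free neighbors;
\item $y_i$ is the supremum, over measurements on the free neighbors, of the mean squared length of the conditional Bloch vector of $i$.
\end{itemize}

\begin{proposition}\label{dimer}
At free sites $m_i^2+\tau_i\le y_i\le1$. Moreover,
\[
\sum_{\av{ij}}h_{ij}\gtrsim-0.251\,{\sum_{\av{ij}}}'\,{\cal C}_{ij}^2,
\]
where the primed sum is over bonds between free sites with $m_i+m_j+y_i+y_j>0.748$.
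\end{proposition}

The proof is in Appendix~\ref{AD}.

\section{Results}

By the \emph{local state} we mean the reduced Gibbs state on a unit cube $\{0,1\}^r$, for any fixed $r$.

\begin{theorem}
Let $z\to\infty$ and put $T_{c1}=1/(3\ln2)$.

(i) For fixed $T>0$,
\begin{equation}
f\to\min\Bigl\{-\frac12,\ -\frac13-\frac T2\ln2\Bigr\}.
\label{main}
\end{equation}
The pair $(e,s)$ tends to $(-\frac12,0)$ below $T_{c1}$ and to $(-\frac13,\frac12\ln2)$ above it.

(ii) For fixed $T<T_{c1}$, the local state tends to CDW1, averaged uniformly over SU(3) rotations and the signs in ${\bf Q}$. If $\liminf T>T_{c1}$ and $T=o(z)$, it tends to CDW2, averaged uniformly over $\psi$ and the choice of sublattice.

(iii) For $T=\theta z$ with fixed $\theta>0$,
\begin{equation}
f/z\to\tfrac12\min_{\rho,\rho'}\left[\tr\rho\rho'-\theta S(\rho)-\theta S(\rho')\right].
\label{mf}
\end{equation}
Every limit of local states is a mixture of product states with a minimizing pair on the two sublattices. For $\theta\ge1/3$ the only minimizer is the paramagnet $\rho=\rho'=1/3$. For $\theta<1/3$ all minimizers have $\rho\ne\rho'$, and they approach the paramagnet as $\theta\to1/3$.
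\end{theorem}

Parts (i) and (ii) are the new results. Part (iii) is Weiss theory (compare Refs.~\cite{BH,BRR}) and is included to complete the sequence of transitions.

\emph{Proof of (i).} The main step is to show that, uniformly over all states,
\begin{equation}
e-T_{c1}s\ge-\tfrac12-o(1).
\label{key}
\end{equation}
Since $s\le\ln3$, we may assume $e\le1$.

We first bound the zero-point energy. Put $a_{ij}=\tr\rho_jG_i$, so that $z^{-1}\sum_{j\sim i}a_{ij}$ is the rank of $Q_i$. The inequality $(p+q)^{-1}\le w^2/p+(1-w)^2/q$ gives $g_{ij}\le w^2a_{ij}+(1-w)^2a_{ji}$. Take $w=1/3$ on bonds with $i$ locked and $j$ free, and $w=1/2$ on all other bonds. Using $a_{ji}\le1+C\epsilon$ for free $j$, we obtain
\[
\frac1z\sum_{\av{ij}}g_{ij}\lesssim\frac N2-\sum_{j\in{\cal F}}\Bigl[\frac14+\frac1z\sum_{i\sim j,\ i\in{\cal L}}\frac{5a_{ij}-7}{36}\Bigr].
\]

Let $j$ be free, $i\sim j$, and $x=\tr\rho_j\Pi_i+\eta$. The matrix $Q_i\rho_jQ_i$ has the same spectrum as $\rho_j-\sqrt{\rho_j}\,\Pi_i\sqrt{\rho_j}$. Its two largest eigenvalues $\mu_\pm$ are therefore within $Cx$ of $(1\pm m_j)/2$. If $i$ is locked, the Cauchy--Schwarz inequality and $\tr M_i'\le1$ give
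\[
a_{ij}\ge(\sqrt{\mu_+}+\sqrt{\mu_-})^2\ge1+u_j-C\sqrt x .
\]
If $i$ is not locked, then $\mu_-=0$ and $u_j\le C\sqrt x$. In both cases the contribution of $i$ to the inner sum is at least $(5u_j-2)/36-C\sqrt x$. Equation~(\ref{soft}) controls the mean of $\sqrt x$, so
\begin{equation}
\frac1z\sum_{\av{ij}}g_{ij}\lesssim\frac N2-\sum_{j\in{\cal F}}\frac{7+5u_j}{36}.
\label{gain}
\end{equation}

We next bound the entropy. Let $I_i$ be the mutual information between site $i$ and its neighbors. Conditioning one sublattice on the other and using strong subadditivity gives $S(V)\le\sum_i[S(\rho_i)-I_i/2]$, after averaging over the two choices. Locked and bad sites contribute at most $o(N)$. A qubit with Bloch length $m$ has entropy at most $\ln2-m^2/2-m^4/12$, and local operations cannot increase $I_i$. Hence
\begin{equation}
Ns\lesssim\sum_{i\in{\cal F}}\Bigl(\ln2-\frac{m_i^2}4-\frac{y_i}4-\frac{y_i^2}{24}\Bigr).
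\label{ent}
\end{equation}

Now combine Eqs.~(\ref{gain}) and (\ref{ent}) with Propositions~\ref{zero} and \ref{dimer}. Since $T_{c1}\ln2=1/3$ and $T_{c1}>0.48$,
\[
N(e-T_{c1}s+\tfrac12)\gtrsim\sum_{i\in{\cal F}}b_i-0.251\,{\sum_{\av{ij}}}'\,{\cal C}_{ij}^2,\qquad
b_i=-\tfrac5{36}(1-u_i)+0.12(m_i^2+y_i)+0.02y_i^2 .
\]
From $1-u_i\le m_i^2$ and $m_i^2+\tau_i\le y_i\le1$ we get
\[
b_i\ge\tau_i(0.12+0.1m_i^2+0.02y_i)\ge\tau_i[0.119+0.02(m_i+y_i)].
\]
Each bond in the primed sum thus contributes at least $(0.238+0.02\times0.748)\,{\cal C}_{ij}^2\ge0.252\,{\cal C}_{ij}^2$ to $\sum_ib_i$. Entangled clusters therefore lose more in entropy than they gain in energy. Letting $\epsilon\to0$ proves Eq.~(\ref{key}).

If $\tr\rho\rho'=0$, the ranks of $\rho$ and $\rho'$ sum to at most three, so $S(\rho)+S(\rho')\le\ln2$. Equality holds only for the CDW2 pair. By Eq.~(\ref{overlap}) and compactness, every state with $e=o(z)$ obeys
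\begin{equation}
Ns\lesssim S(V)\le\sum_iS(\rho_i)\lesssim\tfrac N2\ln2 .
\label{cap}
\end{equation}
This applies in equilibrium whenever $T=o(z)$, because then $-1\le e\le T\ln3$. The lower bound in Eq.~(\ref{main}) follows from Eq.~(\ref{key}), using $s\ge0$ for $T\le T_{c1}$ and Eq.~(\ref{cap}) for $T>T_{c1}$. Proposition~\ref{trial} gives the matching upper bound. Concavity of $f(T)$ gives the limits of $e$ and $s$.

\emph{Proof of (ii).} The case $T<T_{c1}$ is treated in Appendix~\ref{AE}. Above $T_{c1}$, Proposition~\ref{trial} and Eq.~(\ref{key}) imply $(T-T_{c1})(\frac12\ln2-s)\le o(1)$. Every step in Eq.~(\ref{cap}) is then asymptotically an equality.

Equality in the last step forces almost every bond to carry the CDW2 pair. To use the middle step, tile the lattice by unit cubes in $r$ randomly chosen directions. By subadditivity, the mean relative entropy between the state of a cube and the product of its marginals tends to zero as $z\to\infty$ and then $\epsilon\to0$. By Pinsker's inequality, almost every cube is close to a CDW2 product state.

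A cube avoids $R$ with probability at least $1-2^r\epsilon$, and averaging over outcomes then returns its Gibbs state. Every limit is therefore a mixture of CDW2 states. The symmetries of the Gibbs state make the mixture uniform.

\emph{Proof of (iii).} Equation~(\ref{overlap}) and $Ns\lesssim\sum_iS(\rho_i)$ give the lower bound in Eq.~(\ref{mf}), and product states attain it. A minimizer has $\rho'\propto\exp(-\rho/\theta)$ and vice versa. Each member of the pair thus determines the other, and the argument for (ii) gives the local states.

The pair commutes. In terms of its eigenvalues $a_\alpha/3$ and $b_\alpha/3$, the bracket in Eq.~(\ref{mf}) exceeds its paramagnetic value by
\[
\tfrac19\sum_\alpha\bigl\{(a_\alpha-1)(b_\alpha-1)+3\theta[\phi(a_\alpha)+\phi(b_\alpha)]\bigr\},\qquad\phi(a)=a\ln a-a+1\ge0 .
\]
At $\theta=1/3$, minimizing one summand over $b$ gives $a\ln a-2a+3-\exp(1-a)$. This function is strictly convex, since $a\exp(1-a)<1$ for $a\ne1$, and it vanishes with its derivative at $a=1$. So the paramagnet is the unique minimizer for $\theta\ge1/3$. Continuity at $\theta=1/3$ follows by compactness. For $\theta<1/3$, small deviations with $b_\alpha-1=1-a_\alpha$ make the sum negative, whereas $\rho=\rho'$ never does. $\square$

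In the original units the critical temperatures are
\begin{equation}
T_{c2}=\frac{2zt^2}{3U},\qquad T_{c1}=\frac{2t^2}{3U\ln2}\approx0.96\,\frac{t^2}U .
\end{equation}
At $T_{c1}$, the zero-point advantage $J/6$ of CDW1 balances the entropy $\frac12\ln2$ of CDW2. No further phase intervenes at this order. The theorem also decides between the two-sublattice states of Refs.~\cite{SH,Sot}: for $T_{c1}<T\ll T_{c2}$ only CDW2 occurs in equilibrium.

These results refine the conclusion of Ref.~\cite{SH} that three- and two-component mixtures order at comparable temperatures. The upper transition lies at $2/3$ of the two-component Weiss temperature $zt^2/U$, while the lower one does not grow with $z$. In terms of entropy per atom, two-sublattice order appears below $\ln3$, and the lower transition is reached only at $\frac12\ln2\approx0.35$.

\section{Conclusions}

We proved that strongly repulsive three-component fermions at $1/3$ filling pass, as $z\to\infty$, from a paramagnet to two-sublattice order and then to three-sublattice order. We obtained both critical temperatures, the order of both transitions, the latent heat, and the states on either side of the lower transition.

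The results are asymptotic. They identify the order on unit cubes of any fixed dimension, and do not prove long-range order at a fixed $d$. They do not replace numerical work at moderate $U/t$ in two or three dimensions. We have also not classified the ordered minimizers of Eq.~(\ref{mf}), which govern temperatures comparable to $T_{c2}$.

\appendix

\section{Variational states}\label{AA}

We improve a product state by two-site gates, as in Ref.~\cite{Anshu}. Start from CDW1 or CDW2 in the color basis. In this appendix $\rho_i$ are the initial marginals and $\Pi_i$ their support projectors. The number
\begin{equation}
\kappa_{ij}=\tr\rho_jM_i+\tr\rho_iM_j
\label{kappa}
\end{equation}
equals $\kappa=1$ on all bonds for CDW1 and $\kappa=3/2$ for CDW2. On each bond apply the unitary $\exp(-\gamma[P_{ij},\Pi_i\Pi_j])$ with $\gamma=1/(z\kappa)$. On the range of $\Pi_i\Pi_j$ it acts as $\cos\gamma-P_{ij}\sin\gamma$. Apply the gates in $z$ layers: the even and then the odd bonds of direction 1, then those of direction 2, and so on. The entropy is unchanged. Single-site marginals stay diagonal because the gates conserve each color.

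Follow one bond $ij$. Every layer other than its own couples it to two sites $i'\sim i$ and $j'\sim j$. Just before that layer, $(i,j)$ is uncorrelated with $(i',j')$, because the two pairs lie in slabs that no gate has yet joined. The change of $\rho_{ij}$ has no term linear in $\gamma$, since the marginals are diagonal and the initial supports are orthogonal. Each such layer thus changes $\rho_{ij}$ by $O(z^{-2})$, and its own layer changes it by $O(z^{-1})$.

Consequently $\rho_{ij}$ stays within $O(1/z)$ of $\rho_i\otimes\rho_j$. The same holds for $\rho_{i'j'}$, which is either a bond state or a product. Each change can therefore be evaluated in the initial state, with total error $O(z^{-2})$. The own layer adds $-\sin2\gamma$ to $\av{P_{ij}}$. Each other layer adds $\gamma^2(\tr\rho_{i'}\rho_j+\tr\rho_i\rho_{j'})$. Hence
\[
\av{P_{ij}}=-2\gamma+z\kappa\gamma^2+O(z^{-2}),\qquad e=-\frac1{2\kappa}+O(1/z),
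\]
which proves Proposition~\ref{trial}.

\section{Cluster bound and conditional states}\label{AB}

\emph{Proof of Lemma~\ref{star}.} The sum $\sum_jP_{ij}$ is a Jucys--Murphy element. Its eigenvalues are contents (column minus row) of boxes of Young diagrams \cite{OkV}. The diagrams here have at most three rows, so the sum is at least $-2$.

For contractions $W_j$ on the sites $j$, put $W_D=\prod_{j\in D}W_j\prod_{j\notin D}(1-W_j^\dag W_j)^{1/2}$. Summing over subsets $D$ gives $\sum_DW_D^\dag W_D=1$ and
\[
\sum_jW_j^\dag P_{ij}W_j=\sum_DW_D^\dag\Bigl(\sum_{j\in D}P_{ij}\Bigr)W_D\ge-2 .
\]
Take $W_j=\Xi^{-1/2}\Pi_j$. The identity $(1\otimes A)P(1\otimes A)=(A\otimes1)P(A\otimes1)$ moves the factors $\Xi^{-1/2}$ to site $i$, and the lemma follows.

\emph{Proof of Lemma~\ref{meas}.} At a measured site, choose $a\in\{1,\dots,8\}$ uniformly and measure in an eigenbasis of $\lambda^a$. This measurement has 24 outcomes and is informationally complete. The bonds touching $R$ have energy at least $-2|R|$ by Lemma~\ref{star}. Also $Ns\le\E[S(V)+|R|\ln3+|R|\ln24]$. This gives the first two claims.

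The third is the pinning argument of Refs.~\cite{Mon,BH}. Let $\xi_i$ be the outcomes obtained if every site is measured, and let $R$ have density $\nu$. The sum of conditional Shannon entropies $F(\nu)=\sum_i\E\,S(\xi_i|\xi_{R\setminus i})$, taken over all sites, lies in $[0,N\ln24]$. Its derivative is
\[
F'(\nu)=-\sum_{i\ne j}\E\,I(\xi_i:\xi_j|\xi_{R\setminus\{i,j\}}).
\]
Choose $\nu\in[\epsilon/2,\epsilon]$ with $-F'(\nu)\le CN/\epsilon$. Pinsker's inequality and informational completeness bound $\Delta_{ij}^2$ by a constant times the mutual information of $\xi_i$ and $\xi_j$ given the outcomes on $R$.

For the last claim, let $R_a$ be the set where $\lambda^a$ was measured, with results $v_j$. Estimate $\sum_{j\sim i,\,j\in V}\lambda_j^a$ by $8(1-\nu)\nu^{-1}\sum_{j\sim i,\,j\in R_a}v_j$. The error has the same distribution as
\[
\sum_jv_j\bigl[1_{j\in V}-8(1-\nu)\nu^{-1}1_{j\in R_a}\bigr],
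\]
where $j$ runs over all $z$ neighbors and $v$ is obtained by measuring $\lambda^a$ everywhere. Given $v$, the terms are independent, centered, and bounded by $C/\epsilon$. The fourth moment is therefore $O(z^2)$. Centering at the conditional mean costs at most a factor 16. $\square$

We also need a bound on collective operators whose coefficients depend on the outcomes.

\begin{lemma}\label{coll}
Let $O_{ij}$ act on site $j$, with $\|O_{ij}\|\le2$ and $\overline{\av{O_{ij}^\dag O_{ij}}}\le\alpha$, where $0<\alpha\le1$. Then $Z_i=\sum_{j\sim i}(O_{ij}-\av{O_{ij}})$ satisfies $\overline{\av{Z_i^\dag Z_i}}\le Cz\,\alpha^{1/8}\epsilon^{-1/2}$.
\end{lemma}

\emph{Proof.} Expand $O_{ij}$ in the matrix units $|u\rangle\langle v|$ of an eigenbasis of $\rho_j$. Then $\sum_i\av{Z_i^\dag Z_i}=\tr\Gamma D$. Here $\Gamma\ge0$ is the covariance matrix of all these units, and $D=AA^\dag$ with $A$ the matrix of coefficients. Equation~(\ref{pin}) gives $\E\tr\Gamma^2\le CN/\epsilon$. There are at most $Cz^3$ closed six-step walks from a site, so $\tr D^3\le Cz^3N$.

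At the cost of a factor 2, treat separately the units with $\av{v|\rho_j|v}\le\sqrt\alpha$ and the rest. For the first group $\tr\Gamma\le9\sqrt\alpha N$, and H\"older's inequality gives
\[
\E\tr\Gamma D\le(\E\tr\Gamma\ \E\tr\Gamma^2\ \E\tr D^3)^{1/3}\le CzN\alpha^{1/6}\epsilon^{-1/3}.
\]
For the second group $\E\tr D\le\sqrt\alpha\,zN$, and
\[
\E\tr\Gamma D\le(\E\tr\Gamma^2)^{1/2}(\E\tr D\ \E\tr D^3)^{1/4}\le CzN\alpha^{1/8}\epsilon^{-1/2}.\qquad\square
\]

\section{Zero-point energy}\label{AC}

We prove Proposition~\ref{zero} in four steps.

\emph{Number of excitations.} Put $q_i=\av{Q_i}$. Since $Q_i\le B_i$ and $B_i$ commutes with $\rho_i$,
\[
\av{Q_iM_i}=\av{Q_iM_iQ_i}=\av{Q_iM_i'}\ge\delta q_i .
\]
As $0\le X_i+2\le z+2$, we have $|\av{Q_i(X_i+2)}|^2\le(z+2)q_i\av{X_i+2}$. Substituting $X_i=zM_i+Y_i$ yields
\[
\delta z\sqrt{q_i}\le\sqrt{(z+2)\av{X_i+2}}+\sqrt{\av{Y_i^2}} .
\]
Equation~(\ref{pin}) and $e\le1$ now give $\overline{q_i}=O(1/z)$.

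\emph{Expansion.} Let ${\cal E}_i(O)=O-\Pi_iO\Pi_i$. Then, exactly,
\begin{equation}
\sum_{\av{ij}}\av{P_{ij}}=\sum_{\av{ij}}h_{ij}+\sum_i\av{{\cal E}_iX_i}-\sum_{\av{ij}}\av{{\cal E}_i{\cal E}_jP_{ij}},
\label{split}
\end{equation}
where $\av{{\cal E}_iX_i}=z\av{Q_iM_i'}+2{\rm Re}\av{\Pi_iY_iQ_i}+\av{Q_iY_iQ_i}$. The last of these terms is bounded in modulus by $Cq_i^{3/4}\sum_a\av{(Y_i^a)^4}^{1/4}$, whose mean is $O(z^{-1/4})$.

In the last sum of Eq.~(\ref{split}), write $\rho_{ij}$ as $\rho_i\otimes\rho_j$ plus a connected part. The product part gives $\tr({\cal E}_i\rho_i)({\cal E}_j\rho_j)$. Since $\|{\cal E}_i\rho_i\|_2^2\le4\tr Q_i\rho_i^2\le4\eta q_i$, it contributes $O(\eta)$ per site.

For the connected part, first separate $\Pi_i\Pi_jP_{ij}Q_iQ_j$ and its adjoint. What remains is a sum of a bounded number of products $(Q_iO)\otimes(O'Q_j)$, and of such products with $i$ and $j$ exchanged. Expanding $P_{ij}$ in fixed matrix units makes $O$ independent of $j$. After summation over $j$, each product is bounded by $\sqrt{q_i\av{Z_i^\dag Z_i}}$. Lemma~\ref{coll} applies with $\alpha=O(1/z)$, so these terms contribute $o(1)$ per site.

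Finally, divide the pair term between the two ends of its bond. Put
\[
\Theta_{ij}=(M_i'\otimes1)K_{ij}^{-1},\qquad\Theta_{ji}=(1\otimes M_j')K_{ij}^{-1},\qquad\Theta_{ij}+\Theta_{ji}=Q_i\otimes Q_j,
\]
\[
F_{ij}=\Pi_iP_{ij}Q_i-\Pi_i\Pi_jP_{ij}\Theta_{ji},\qquad\tilde F_{ij}=F_{ij}-\tr_j(\rho_jF_{ij}),\qquad\tilde F_i=\sum_{j\sim i}\tilde F_{ij}.
\]
Up to $o(N)$ in the mean, the last two sums in Eq.~(\ref{split}) equal
\begin{equation}
\sum_i\av{zQ_iM_i'+\tilde F_i+\tilde F_i^\dag}\ge-\frac1z\sum_i\sum_{j,k\sim i}\av{\tilde F_{ij}G_i\tilde F_{ik}^\dag}.
\label{square}
\end{equation}
The inequality follows by completing the square, using $\tilde F_i=\tilde F_iQ_i$.

\emph{Terms with $j\ne k$.} Write $F_{ij}=\sum_{p,q}|p\rangle\langle q|\otimes O_j^{pq}$. Here $p$ runs over an orthonormal basis of the range of $\Pi_i$, and $q$ over an eigenbasis of $G_i$ in the range of $Q_i$. Each $O_j^{pq}$ has the form $|q\rangle\langle p|+O'Q_j$ with $\|O'\|\le1$. Therefore
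\[
\av{O_j^{pq\dag}O_j^{pq}}\le2\tr\rho_j\Pi_i+2q_j .
\]
Let $\tilde O$ denote the centered operators and $Z^{pq}=\sum_j\tilde O_j^{pq}$. Operators on different sites commute, so
\[
\sum_{j\ne k}\tilde O_j^{pq}\tilde O_k^{p'q\dag}=Z^{p'q\dag}Z^{pq}-\sum_j\tilde O_j^{p'q\dag}\tilde O_j^{pq}.
\]
In Eq.~(\ref{square}) this is multiplied by $\av{q|G_i|q}\,|p\rangle\langle p'|$, which acts on site $i$. Apply the Cauchy--Schwarz inequality and Lemma~\ref{coll} separately to locked and free sites $i$. By Eq.~(\ref{soft}), locked sites have $\alpha=o(1)$ and $\|G_i\|\le1/\delta$. Free sites have $\alpha=2\delta+o(1)$ and $\|G_i\|\le2$. The total per site is at most $C\delta^{1/8}\epsilon^{-1/2}+o(1)\le C\epsilon+o(1)$.

\emph{Terms with $j=k$.} Since $\overline{\Delta_{ij}}=o(1)$, we may evaluate these in the state $\rho_i\otimes\rho_j$. In that state, replacing $\tilde F_{ij}$ by $F_{ij}$ can only increase them. Up to $O(\sqrt\eta)$, the state is supported in the range of $\Pi_i\Pi_j$, where $F_{ij}^\dag$ acts as $(\Theta_{ij}+Q_i\otimes\Pi_j)P_{ij}$. Each term is thus at most
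\[
\tr[(\rho_j\otimes\rho_i)(M_i'\otimes1)K_{ij}^{-2}]+\delta^{-1}\tr\rho_i\Pi_j+o(1).
\]
The first parts from the two ends of a bond add up to $g_{ij}$. The second part has mean at most $2\epsilon+o(1)$ by Eq.~(\ref{soft}). $\square$

\section{Entanglement between free sites}\label{AD}

We prove Proposition~\ref{dimer}. For a qubit $A$, let $\tau(A|B)$ be the minimum of the mean of $4\det\rho_A$ over pure-state decompositions of $\rho_{AB}$. Osborne and Verstraete \cite{OV} proved
\[
\tau(A|BE)\ge{\cal C}_{AB}^2+\tau(A|E)
\]
for all pure or mixed states of two qubits $A,B$ and a register $E$ of qubits. Let $E$ purify qubit $i$ and its free neighbors. Iteration gives $1-m_i^2\ge\tau_i+\tau(i|E)$. Every decomposition of $\rho_{iE}$ is produced by a measurement on the neighbors \cite{KW}, so $\tau(i|E)\ge1-y_i$. This is the first claim.

If one end of a bond is locked, its projector $\Pi$ has rank one and $h_{ij}\ge0$. By Lemma~\ref{star}, the negative bonds at a bad site total at least $-2$. It remains to treat the negative bonds between free sites.

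For such a bond put $c=(\tr Q_iQ_j)^{1/2}$. The ranges of $\Pi_i$ and $\Pi_j$ are planes in $\mathbb{C}^3$ and share a unit vector, which we call $|1\rangle$. Complete it to a basis of each plane, so that the two vectors $|0\rangle$ have overlap $c$. Then
\begin{equation}
\Pi_i\Pi_jP_{ij}\Pi_i\Pi_j=|11\rangle\langle11|+c^2|00\rangle\langle00|+c\,(|01\rangle\langle10|+{\rm H.c.}).
\label{proj}
\end{equation}
There are three cases.

(a) $c<\epsilon^6$ and $\Delta_{ij}>\epsilon^2$. By Eq.~(\ref{pin}), the mean number of these bonds is at most $CN\epsilon^{-5}$. Each has $h_{ij}\ge-c$, so their sum is $\gtrsim0$.

(b) $c<\epsilon^6$ and $\Delta_{ij}\le\epsilon^2$. Since $h_{ij}<0$, the probability of $|11\rangle$ is less than $c$. One end, say $i$, therefore has $\av{1|\rho_i|1}\le2\epsilon$. Assign the bond to this end.

The matrix $\sigma=\Pi_i\rho_i\Pi_i$ obeys $\tr\sigma\Pi_j\le3\epsilon$. The projector $\Psi$ onto its leading eigenvector then satisfies $\tr\sigma(1-\Psi)\le3\epsilon$ and $\tr\Psi\Pi_j\le6\epsilon$. Thus $\Pi_j\le\Xi=12\epsilon\Psi+2(1-\Psi)$ for every bond assigned to $i$. By Lemma~\ref{star}, these bonds total at least $-2\tr\sigma\Xi\ge-36\epsilon$.

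(c) $c\ge\epsilon^6$. Consider the $z-2$ bonds $i'j'$ that lie opposite to $ij$ on a plaquette. At least $(1-5\epsilon)z$ of them lie in $V$. By Eq.~(\ref{soft}), the neighbors of a free site $i$ are on average in the pure state $Q_i$, with error probability at most $\delta+\eta$. Hence $h_{i'j'}$ differs from $c^2$ by at most $C\sqrt{\delta+\eta}$ on average. Since $\sqrt\delta\le\epsilon c^2$,
\[
\frac1z\sum_{i'j'}\max(h_{i'j'},0)\ge0.999c^2+4\eta
\]
for small $\epsilon$ and large $z$. Each positive bond enters fewer than $z$ such sums, so we may transfer this energy to the bond $ij$.

Let $\hat h$ be the expectation of Eq.~(\ref{proj}) in the qubit state. It differs from $h_{ij}$ by at most $4\eta$. After the transfer, the bond contributes at least $\hat h+0.999c^2$. For a pure state with amplitudes $\varphi_{ab}$,
\[
\hat h\ge2c\,(|\varphi_{00}\varphi_{11}|-|\varphi_{01}\varphi_{10}|)\ge-2c\,|\det\varphi| .
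\]
The concurrence is the convex roof of $2|\det\varphi|$, so $\hat h\ge-c\,{\cal C}_{ij}$ in every state. Minimizing over $c$ gives $\hat h+0.999c^2\ge-0.251\,{\cal C}_{ij}^2$.

It remains to see when this contribution can be negative. Put $y=(y_i+y_j)/2$. Measuring a Pauli matrix at either end shows that every two-site Pauli correlation has modulus at most $\sqrt y$. Equation~(\ref{proj}) then gives
\[
\hat h+0.999c^2\ge\tfrac14(1-m_i-m_j-\sqrt y)-c\sqrt y+0.999c^2\ge\tfrac14(1-m_i-m_j-\sqrt y-1.002y).
\]
As $\sqrt y\le y+\frac14$ and $y\le1$, a negative value requires $m_i+m_j+2y>0.748$. $\square$

\section{Selection of three sublattices}\label{AE}

Let $T<T_{c1}$, so that $e\to-\frac12$. Since $\tau_i\le u_i^2\le u_i$, Proposition~\ref{dimer} gives $\sum h_{ij}\gtrsim-\frac5{36}\sum_{i\in\cal F}u_i$. Proposition~\ref{zero} and Eq.~(\ref{gain}) then give $Ne\gtrsim-N/2+\frac7{36}|{\cal F}|$. Thus $|{\cal F}|\lesssim0$. Bonds with a free end have $g_{ij}\le2$, and those with a bad end have $g_{ij}=0$. Proposition~\ref{zero} therefore implies
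\begin{equation}
\frac1z\sum_{\av{ij}\subset{\cal L}}g_{ij}\gtrsim\frac N2 .
\label{sat}
\end{equation}

Consider a plaquette $i,j,j',i'$, in cyclic order, with $\rho_i$ and $\rho_j$ pure and with zero overlap on all four bonds. The two diagonals span orthogonal subspaces of $\mathbb{C}^3$. One of these is a line, so
\begin{equation}
\rho_{i'}=\rho_j\quad\text{or}\quad\rho_{j'}=\rho_i .
\label{alt}
\end{equation}
By Eq.~(\ref{overlap}) and compactness, this holds up to $o(1)$ on all but $o(z)$ of the plaquettes in $V$ through a bond with locked ends. The bonds for which it fails form a mean fraction $o(1)$, and can be ignored because $g_{ij}\le1/\delta$.

For the other bonds we have, up to $o(1)$,
\[
\rho_i=|\psi_i\rangle\langle\psi_i|,\qquad\rho_j=|\psi_j\rangle\langle\psi_j|,\qquad M_i=x\rho_j+A,\qquad M_j=x'\rho_i+A'.
\]
Here $x+x'\ge1-5\epsilon$, and $A,A'\ge0$ with $\tr A\le1-x$ and $\tr A'\le1-x'$. Write a two-site vector as $\varphi\,\psi_j\otimes\psi_i+v\otimes\psi_i+\psi_j\otimes v'$ plus a part in $\psi_j^\perp\otimes\psi_i^\perp$, with $v\perp\psi_j$ and $v'\perp\psi_i$. The quadratic form of $M_i\otimes1+1\otimes M_j$ is at least
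\[
(x+x')|\varphi|^2+\bigl[x'\|v\|^2+\|\sqrt A(\varphi\psi_j+v)\|^2\bigr]+\bigl[x\|v'\|^2+\|\sqrt{A'}(\varphi\psi_i+v')\|^2\bigr].
\]
Put $a=\av{\psi_j|A|\psi_j}$, so that $a\le\|A\|\le x'+5\epsilon$. By the Cauchy--Schwarz inequality, the first bracket is at least
\[
\frac{x'a}{2x'+5\epsilon}|\varphi|^2\ge\Bigl(\frac a2-3\epsilon\Bigr)|\varphi|^2 .
\]
The second bracket is treated in the same way. With $\kappa_{ij}\le2$ defined by Eq.~(\ref{kappa}), the form is at least $[(1+\kappa_{ij})/2-C\epsilon]|\varphi|^2$. Restrict it to the range of $Q_i\otimes Q_j$, where $K_{ij}\ge2\delta$ absorbs the $o(1)$ errors. This gives
\[
g_{ij}\le\frac2{1+\kappa_{ij}}+C\epsilon+o(1)\le1-\frac{\kappa_{ij}-1}3+C\epsilon+o(1).
\]

By Eq.~(\ref{sat}), the mean of $\kappa_{ij}$ is at most $1+C\epsilon+o(1)$. So is the mean over plaquettes of $\tr\rho_j\rho_{i'}+\tr\rho_i\rho_{j'}$. Together with Eq.~(\ref{alt}), this shows that in the limit almost every plaquette has one parallel and one orthogonal diagonal.

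Now take a random unit cube, with $r\ge2$, and let $z\to\infty$ and then $\epsilon\to0$. Its sites become pure, so its conditional state becomes a product. Each plaquette uses all three vectors of an orthonormal basis. Any one bond determines that basis, so the basis is common to the cube. On a plaquette with three colors, opposite bonds have the same color increment modulo 3. The coloring is therefore ${\rm const}+\sum_\mu\pm x_\mu$. Averaging over outcomes and using the symmetries of the Gibbs state completes the proof of part (ii). $\square$

\section{From the Hubbard model to the exchange model}\label{AF}

We use the transformation of Ref.~\cite{MGY} and keep track of the errors. Assume $U/(z^3t)\to\infty$ and $T=O(z)$. For $N$ particles the interaction is $UD$, with $D=\frac12\sum_i(n_i-1)^2$. Split the hopping as ${\cal K}=\sum_{|m|\le2}{\cal K}_m$, where $[D,{\cal K}_m]=m{\cal K}_m$. With ${\cal S}=\sum_{m\ne0}{\cal K}_m/(mU)$, Taylor's formula gives
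\[
\exp({\cal S})\,{\cal H}\exp(-{\cal S})=UD+{\cal K}_0+\tfrac12[{\cal S},{\cal K}+{\cal K}_0]+{\cal R}.
\]
The remainder is bounded by double commutators of bond terms, so $\|{\cal R}\|\le CNz^3t^3/U^2=o(N)$.

Restrict a local term of the commutator to singly occupied sites. It vanishes if it involves two different bonds, and equals $P_{ij}-1$ otherwise. Using the Gibbs state of Eq.~(\ref{heis}) as a trial state gives $f_{\rm Hub}+z/2\le f+o(1)$.

Conversely, let $\zeta$ be the probability of $n_i\ne1$ in the rotated Hubbard Gibbs state. Per site, $\av{UD}\ge U\zeta/2$ and $|\av{{\cal K}_0}|\le Czt\zeta$. Restricting the commutator terms costs at most $Cz^2(t^2/U)\sqrt\zeta$. These three contributions total at least $U\zeta/4-o(1)$.

Measure which sites are singly occupied, and replace every other site by a maximally mixed color. Since $P_{ij}-1\le0$, this does not raise the exchange energy. Each replaced site had five possible Fock states, so the entropy per site falls by at most
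\[
-\zeta\ln(\zeta/5)-(1-\zeta)\ln(1-\zeta)\le\frac{U\zeta}{8T}+5\exp\Bigl(-\frac U{8T}\Bigr).
\]
The resulting spin state satisfies $f_{\rm Hub}+z/2\ge e-Ts+U\zeta/8-o(1)$.

It follows that $f_{\rm Hub}+z/2=f+o(1)$ and $\zeta\to0$. The spin state has the lattice and SU(3) symmetries, and minimizes $e-Ts$ up to $o(1)$. These are the only properties of the Gibbs state needed to identify the local states. Finally, the rotation changes local observables by $O(zt/U)$ and the replacement by $O(\sqrt\zeta)$. The theorem therefore holds for Eq.~(\ref{hub}). $\square$

\end{document}
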